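\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cc}[theorem]{Crucial Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cF}{\mathscr F}
\newcommand{\cH}{\mathscr H}
\newcommand{\cK}{\mathscr K}
\newcommand{\cP}{\mathscr P}
\newcommand{\bV}{\mathbf V}
\newcommand{\bL}{\mathbf L}
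\newcommand{\gb}{\mathfrak b}
\newcommand{\lh}{\ell g}
\newcommand{\rest}{{\restriction}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\vare}{\varepsilon}

\begin{document}

\title[Random forcing and weak compactness]{A parallel to random forcing for inaccessible $\kappa$: weak compactness cannot be removed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that if $\kappa$ is weakly compact, then a subset of $\kappa$ can be added by a $\kappa$-strategically complete, $\kappa^+$-c.c., $\kappa$-bounding forcing. Does inaccessibility suffice? We show that this is independent of ZFC. Starting from a weakly compact cardinal, we build a model in which the least inaccessible $\kappa$ has no such forcing, not even a $({<}\kappa)$-strategically complete one. Moreover, the exact converse of Shelah's theorem is consistent: for every regular uncountable $\kappa$, such a forcing exists if and only if $\kappa$ is weakly compact. The main tool is an open graph principle for ${}^\kappa\kappa$, which we force by the method of Laver and Shelah.
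\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction

\noindent\S1\quad An open graph principle
\begin{enumerate}
\item[] [We state the principle $\circledast_\kappa$ and derive $\gb_\kappa>\kappa^+$ from it.]
\end{enumerate}
\noindent\S2\quad When is there no random-like forcing?
\begin{enumerate}
\item[] [With a non-reflecting stationary set, $\circledast_\kappa$ yields an antichain of size $\kappa^+$ in every candidate.]
\end{enumerate}
\noindent\S3\quad Forcing the principle
\begin{enumerate}
\item[] [A weakly compact cardinal becomes $\kappa^+$, and we iterate.]
\end{enumerate}
\noindent\S4\quad The whole range of cardinals
\begin{enumerate}
\item[] [We treat accessible cardinals, the weaker completeness demand, and all cardinals at once.]
\end{enumerate}

\section{Introduction}

\subsection{Aims: for a general audience}
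The algebra of Borel sets modulo null sets has no uncountable antichain, and forcing with it adds a real while every new function from $\omega$ to $\omega$ stays below an old one. These properties do not mention the values of the measure. So they make sense for an uncountable cardinal $\kappa$ in place of $\omega$, provided we also ask that short increasing sequences of conditions have bounds.

\begin{definition}\label{rl}
Let $\kappa$ be regular and uncountable. A forcing notion $\bbQ$ is \emph{$\kappa$-random-like} when:
\begin{enumerate}
\item[(a)] $\bbQ$ is $\kappa$-strategically complete;
\item[(b)] $\bbQ$ satisfies the $\kappa^+$-c.c.;
\item[(c)] $\bbQ$ is $\kappa$-bounding, i.e., it forces that every member of ${}^\kappa\kappa$ is pointwise below one from the ground model;
\item[(d)] $\bbQ$ forces that there is a new member of ${}^\kappa2$.
\end{enumerate}
We say \emph{weakly $\kappa$-random-like} when (a) is relaxed to $({<}\kappa)$-strategic completeness.
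\end{definition}

Shelah \cite[1.8--1.10]{Sh} constructed a $\kappa$-random-like forcing for every weakly compact $\kappa$, and derived from it a parallel of the null ideal. One would like the same theorem for every (strongly) inaccessible $\kappa$. We prove that ZFC does not give this, and that consistently his theorem already covers every cardinal for which the conclusion is true.

\subsection{For set theorists}
The existence problem is \cite[Question 1.1(2)]{Sh}, where we read ``non-trivial'' as clause (d). Its version for inaccessible $\kappa$ and $({<}\kappa)$-complete forcing is the problem of Shelah addressed in \cite{FL}. There Friedman and Laguzzi give a positive answer from diamond on $S^{\kappa^+}_\kappa=\{\delta<\kappa^+:\cf(\delta)=\kappa\}$. Cohen and Shelah \cite{CS} state a positive answer, with $({<}\kappa)$-strategic completeness, from diamond on a suitable stationary subset of $\kappa$. That statement is incompatible with our results; in \ref{cs} we point out directly where their construction fails to be bounding. The ideal of \cite{Sh} is studied further in \cite{BGS}. We know of no earlier negative result for an inaccessible cardinal.

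\begin{theorem}\label{A}
Assume that $\kappa$ is inaccessible, $S\subseteq\kappa$ is stationary and non-reflecting, $\diamondsuit_S$ holds, $\lambda>\kappa$ is weakly compact, and diamond holds on $S^{\lambda^+}_\lambda$. Then some $({<}\kappa)$-complete $\lambda$-c.c.\ forcing forces that $\lambda=\kappa^+$, that $2^\kappa=\kappa^{++}$, and that there is no $\kappa$-random-like forcing.
\end{theorem}

In $\bL$ this applies to every inaccessible $\kappa$ which is not weakly compact and lies below a weakly compact cardinal.

\begin{theorem}\label{B}
If ZFC with a weakly compact cardinal is consistent, then so is the following: there is an inaccessible cardinal, and the least one, $\kappa$, has no weakly $\kappa$-random-like forcing.
\end{theorem}

Since the hypothesis of \cite{FL} holds in $\bL$, the existence problem is independent of ZFC, for each of the three notions of completeness.

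\begin{theorem}\label{C}
Assume $\bV=\bL$ and that there is a proper class of weakly compact cardinals. In some class generic extension, for every regular uncountable $\kappa$,
\[\text{there is a $\kappa$-random-like forcing}\iff\kappa\text{ is weakly compact}.\]
Every weakly compact limit of weakly compact cardinals remains weakly compact in this extension.
\end{theorem}

The closest precedent at $\omega$ is Veli\v ckovi\'c's use of the open colouring axiom to rule out c.c.c.\ forcings with the Sacks property \cite{Ve}. Our principle, its bookkeeping, and Claim \ref{b} are modelled on Todor\v cevi\'c's treatment of that axiom \cite{To}. We force only a version for graphs in which any two large sets are joined by an edge. For these, the chain condition argument of Laver and Shelah \cite{LS} for specializing trees can be adapted. The other main point is Crucial Claim \ref{cc}, which shows that the incompatibility graph of a random-like forcing is of this kind. Non-reflecting stationary sets appear in \cite[\S6B]{Sh} as an obstruction for the particular forcing defined there.

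\subsection{Preliminaries}
As in \cite{Sh}, $p\le q$ means that $q$ is stronger. In the game $\Game_\alpha(p,\bbQ)$ the players COM and INC build an increasing sequence above $p$ in $\alpha$ rounds, COM moving first in each round. COM wins if she can always move. $\bbQ$ is \emph{$\alpha$-strategically complete} if she has a winning strategy for each $p$, and \emph{$({<}\kappa)$-strategically complete} if this holds for all $\alpha<\kappa$. It is \emph{$({<}\kappa)$-complete} if increasing sequences of length $<\kappa$ have upper bounds.

A \emph{tree} is a subset $T$ of ${}^{\kappa>}2$, closed under initial segments, whose \emph{levels} $T[\gamma]=T\cap{}^\gamma2$, $\gamma<\kappa$, are all non-empty. If $\bbQ$ adds no bounded subsets of $\kappa$ and $\dot x$ names a member of ${}^\kappa2$, then each $q\in\bbQ$ has a tree
\[T_q=\{t:\text{some }q'\ge q\text{ forces }t\triangleleft\dot x\}.\]
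A stationary $S\subseteq\kappa$ is \emph{non-reflecting} if every limit $\beta<\kappa$ has a club disjoint from $S$. The least size of a subset of ${}^\kappa\kappa$ that is unbounded under eventual domination is $\gb_\kappa$. For any fewer than $\gb_\kappa$ clubs of $\kappa$, some club is almost included in each of them.

\begin{fact}\label{facts}
1) {\rm(Jensen \cite{Je})} In $\bL$, diamond holds on every stationary subset of every regular uncountable cardinal, and every inaccessible that is not weakly compact has a non-reflecting stationary subset. Also there is a global square sequence $\langle C_\delta:\delta$ a singular limit ordinal$\rangle$: each $C_\delta$ is a club of $\delta$ of order type $<\delta$, and each limit point $\gamma<\delta$ of $C_\delta$ is singular with $C_\gamma=C_\delta\cap\gamma$.

\noindent 2) {\rm(L\'evy; see \cite[\S6]{Ka})} A weakly compact $\lambda$ carries a proper normal $\lambda$-complete filter $\cF$ which contains the clubs, the set of inaccessibles, and every set $\{\alpha:(V_\alpha,\in,U\cap V_\alpha)\models\varphi\}$ where $U\subseteq V_\lambda$ and $\varphi$ is a $\Pi^1_1$ sentence true in $(V_\lambda,\in,U)$.
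\end{fact}

\section{An open graph principle}

In \S1--\S3, $\kappa$ is inaccessible.

\begin{definition}
1) Let $\Seq={}^{\kappa>}\cH(\kappa)$. For $\cA\subseteq\Seq$, let $\lim(\cA)$ be the set of $y\in{}^\kappa\cH(\kappa)$ all of whose proper initial segments are in $\cA$.

\noindent 2) A \emph{graph code} is a symmetric relation $R$ on $\Seq$. We call $y,y'\in{}^\kappa\cH(\kappa)$ \emph{$R$-adjacent} if $(u,v)\in R$ for some $u\triangleleft y$ and $v\triangleleft y'$. We call $\cA,\cB\subseteq\Seq$ \emph{$R$-joined} if $R\cap(\cA\times\cB)\ne\emptyset$.

\noindent 3) $\circledast_\kappa$ is the following statement. Suppose that $R$ is a graph code, $X\subseteq{}^\kappa\cH(\kappa)$, $\cK\subseteq\cP(\Seq)$, and
\begin{enumerate}
\item[(a)] any two subsets of $\Seq$ outside $\cK$, equal or not, are $R$-joined;
\item[(b)] $X$ is not covered by $\le\kappa$ sets of the form $\lim(\cA)$ with $\cA\in\cK$.
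\end{enumerate}
Then there are $y_\beta\in X$ for $\beta<\kappa^+$ such that $y_\beta,y_{\beta'}$ are $R$-adjacent whenever $\beta\ne\beta'$.
\end{definition}

\begin{claim}\label{b}
$\circledast_\kappa$ implies $\gb_\kappa>\kappa^+$.
\end{claim}

\begin{proof}
Otherwise let $X\subseteq{}^\kappa\kappa$ be an unbounded family of strictly increasing functions, well ordered in type $\kappa^+$ by eventual domination. Call $u$ \emph{wide for} $Y\subseteq X$ if $\{f(\lh(u)):u\triangleleft f\in Y\}$ is unbounded in $\kappa$.
\begin{enumerate}
\item[$(*)$] If $|Y|=\kappa^+$ and $i<\kappa$, then some $u$ of length $\ge i$ is wide for $Y$.
\end{enumerate}
[Why? Shrink $Y$ so that $f\rest i$ is constant on it. If nothing is wide for $Y$, then by induction on $j$, using inaccessibility at limits, each $\{f\rest j:f\in Y\}$ has size $<\kappa$. So $Y$ is bounded, which is impossible.]

Let $(u,v)\in R$ iff $u,v\in{}^{\kappa>}\kappa$, and $u(i)>v(i)$ and $u(j)<v(j)$ for some $i,j$. Let $\cK=\{\cA:|X\cap\lim(\cA)|\le\kappa\}$. Clause (b) is clear. For (a), suppose $Y_0=X\cap\lim(\cA)$ and $Y_1=X\cap\lim(\cB)$ have size $\kappa^+$. Take $u$ wide for $Y_0$ and $v$ wide for $Y_1$, of lengths $i<j$. Choose $f\in Y_0$ with $f(i)>v(i)$, and then $g\in Y_1$ extending $v$ with $g(j)>f(j)$. Then $(f\rest(j+1),g\rest(j+1))\in R$.

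By $\circledast_\kappa$ there is $Y\subseteq X$ of size $\kappa^+$, no two members of which are pointwise comparable. Choose $D\subseteq Y$ of size $\le\kappa$ containing an extension of each proper initial segment of each member of $Y$. Choose $f^*\in X$ eventually dominating all members of $D$. There are $k<\kappa$ and $Y'\subseteq Y$ of size $\kappa^+$ whose members are $\ge f^*$ on $[k,\kappa)$. Let $u$ be wide for $Y'$, of length $i\ge k$, and let $d\in D$ extend $u$. Take $m>i$ with $d\le f^*$ on $[m,\kappa)$, and $g\in Y'$ extending $u$ with $g(i)>d(m)$. Then $d\le g$ everywhere and $d\ne g$, a contradiction.
\end{proof}

\section{When is there no random-like forcing?}

\begin{hypothesis}\label{hyp}
For this section assume:
\begin{enumerate}
\item[(a)] $S\subseteq\kappa$ is a non-reflecting stationary set of limit ordinals, $t_\delta\in{}^\delta2$ for $\delta\in S$, and $\{\delta\in S:t_\delta\triangleleft y\}$ is stationary for every $y\in{}^\kappa2$.
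\item[(b)] For every $A\subseteq\cH(\kappa)$ there are inner models $\bV_0\subseteq\bV_1$ of ZFC such that $A\in\bV_0$, $|\cP(\kappa)\cap\bV_0|<\gb_\kappa$, $\cP(\kappa)\subseteq\bV_1$, and $\bV_1$ is a generic extension of $\bV_0$ by a forcing which is $({<}\kappa)$-complete in $\bV_0$.
\end{enumerate}
\end{hypothesis}

Note that in (b) necessarily $\cH(\kappa)\subseteq\bV_0$.

\subsection{Avoiding the guesses}
The following standard observation is our only use of non-reflection.

\begin{observation}\label{inj}
If $S'\subseteq S$ is bounded in $\kappa$ and $j_\delta<\delta$ for $\delta\in S'$, then there is a one-to-one function $\rho$ on $S'$ with $j_\delta\le\rho(\delta)<\delta$.
\end{observation}

\begin{proof}
We show by induction on $\beta$ that for every $\alpha\le\beta$ there is such a function on $S'\cap(\alpha,\beta]$ with values $\ge\alpha$. Only a limit $\beta>\alpha$ needs attention. Take a club $C$ of $\beta$ with minimum $\alpha$ such that $C\setminus\{\alpha\}$ misses $S$. For consecutive $\gamma<\gamma'$ in $C$, apply the induction hypothesis to $(\gamma+1,\gamma']$. No member of $C$ is used as a value, so if $\beta\in S'$ we can choose $\rho(\beta)\in C\setminus j_\beta$.
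\end{proof}

\begin{notation}
Let $H$ be the set of sequences of length $<\kappa$ of members of ${}^{\kappa>}2$. For $\vare<\kappa$, let $H_\vare$ consist of those of length $\le\vare$ whose entries have length $<\vare$. So $H\subseteq\cH(\kappa)$ and $|H_\vare|<\kappa$.

Given subsets $N_h$ of ${}^{\kappa>}2$ for $h\in H$, put $N^\vare=\bigcup\{N_h:h\in H_\vare\}$. Given also $g\in{}^\kappa\kappa$, call $\delta\in S$ \emph{good} if $\delta$ is closed under $g$ and $t_\delta\rest g(\vare)\notin N^\vare$ for all large enough $\vare<\delta$.
\end{notation}

\begin{claim}\label{avoid}
For any $\langle N_h:h\in H\rangle$ and $g$ there is a club $E$ of $\kappa$ with the following property. For every $\beta<\kappa$ there is $h\in H$ of length $\beta$ such that for each good $\delta\in E\cap\beta$, for some $j<\beta$ we have $h(j)\trianglelefteq t_\delta$ and $h(j)\notin N_{h\rest j}$.
\end{claim}

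\begin{proof}
Let $\langle e_j:j<\kappa\rangle$ be increasing and continuous with $e_0>0$ and $e_{j+1}>g(e_j)$. Put $E=\{\delta:e_\delta=\delta\}$. Given $\beta$, Observation \ref{inj} provides distinct ordinals $\rho(\delta)<\delta$, for the good $\delta\in E\cap\beta$, such that
\[t_\delta\rest g(e_{\rho(\delta)})\notin N^{e_{\rho(\delta)}}.\]
Let $h(\rho(\delta))$ be this node, and let all other entries of $h$ be empty. Then $h\rest j\in H_{e_j}$, and so $N_{h\rest j}\subseteq N^{e_j}$, for every $j<\beta$.
\end{proof}

\begin{definition}\label{sys}
Let $\bbP$ be $\kappa$-strategically complete, and let $r^*\in\bbP$ force that $\dot T$ is a tree. Fix a winning strategy of COM in $\Game_\kappa(r^*,\bbP)$. The \emph{system of $(\bbP,r^*,\dot T)$} is $\langle r_h,N_h:h\in H\rangle$, defined by induction on $\lh(h)$ as follows.
\begin{enumerate}
\item[(a)] $r_h$ is COM's move in round $\lh(h)$ of the play in which INC acts as follows in each round $j<\lh(h)$. If $h(j)\notin N_{h\rest j}$, he plays an extension of $r_{h\rest j}$ forcing $h(j)\notin\dot T$, chosen by a fixed well ordering. Otherwise he repeats $r_{h\rest j}$.
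\item[(b)] $N_h=\{t:r_h\Vdash t\in\dot T\}$.
\end{enumerate}
\end{definition}

Each $N_h$ is closed under initial segments. If Claim \ref{avoid} is applied to such a system and gives $h$ for $\beta$, then
\begin{enumerate}
\item[$(\boxplus)$] $r_h\Vdash t_\delta\notin\dot T$ for every good $\delta\in E\cap\beta$.
\end{enumerate}

\subsection{Large families meet in an edge}
Suppose, until the end of \ref{main2}, that $\bbQ$ is $\kappa$-random-like and that $\dot x$ names a new member of ${}^\kappa2$. Then $\bbQ$ adds no sequences of ordinals of length $<\kappa$. Every $T_q$ has a branch of length $\kappa$, obtained from a play above $q$ in which INC decides $\dot x\rest j$ in round $j$.

\begin{definition}
1) $D\subseteq{}^{\kappa>}2$ is \emph{full} if $\Vdash_\bbQ$ ``$\dot x$ extends a member of $D$''. It \emph{covers} $a\subseteq{}^\gamma2$ if every member of $a$ has an initial segment, proper or not, in $D$.

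\noindent 2) $\cA\subseteq\cH(\kappa)$ is \emph{large} if for every sequence $\langle D_i:i<\kappa\rangle$ of full sets there is a tree $T$, with all its levels in $\cA$, such that each $D_i$ covers some level of $T$.

\noindent 3) $N\subseteq{}^{\kappa>}2$ is \emph{thick} if there is a club $E$ of $\kappa$ such that, for every $\beta<\kappa$, some $t\in N\cap{}^\beta2$ has no initial segment in $\{t_\delta:\delta\in S\cap E\}$.
\end{definition}

Thickness does not refer to $\bbQ$, and supersets of thick sets are thick.

\begin{claim}\label{thick}
1) Every $T_q$ is thick.

\noindent 2) If $\bV_0$ is as in \ref{hyp}(b) and contains $\langle t_\delta:\delta\in S\rangle$, then every thick $N\in\bV_0$ is thick in $\bV_0$.
\end{claim}

\begin{proof}
1) Take the system of $(\bbQ,q,\dot T)$, where $\dot T$ names the set of proper initial segments of $\dot x$. Since $\dot x$ is new, each $N_h$ has bounded height. So we can choose $g(\vare)<\kappa$ above the lengths of all members of $N^\vare$. Then every $\delta\in S$ closed under $g$ is good. Let $E$ be given by \ref{avoid}, shrunk to consist of ordinals closed under $g$. Given $\beta$, take $h$ for $\beta+1$ and extend $r_h$ to decide $\dot x\rest\beta$. By $(\boxplus)$ the value decided is as required.

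2) The witnessing club lies in $\bV_1$, so some condition forces over $\bV_0$ that a name $\dot E$ is a witness. In $\bV_0$ build an increasing sequence of length $\kappa$ above this condition, whose $j$-th member decides $\dot E$ up to and including its first element above $j$. The decided parts form a club in $\bV_0$. It is a witness, because the demand for $\beta$ involves only $N$ and the part of the club in $\beta+1$.
\end{proof}

\begin{cc}\label{cc}
If $\cA$ and $\cB$ are large, then for some $\gamma<\kappa$ there are disjoint non-empty $a,b\subseteq{}^\gamma2$ with $a\in\cA$ and $b\in\cB$.
\end{cc}

\begin{proof}
By \ref{hyp}(b) choose $\bV_0$ containing $\cA$ and $\langle t_\delta:\delta\in S\rangle$, and $\bV_1=\bV_0[G]$ with $G\subseteq\bbP$ generic.
\smallskip

\noindent\underline{Stage 1}: There is a tree $T$, with all its levels in $\cA$, which includes no set that is thick in $\bV_0$.

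Let $E_0$ be a club almost included in every club from $\bV_0$. For $i<\kappa$ let $D_i=\{t_\delta:\delta\in S\cap E_0\setminus i\}$. Any $T_q$ has a branch of length $\kappa$, and by \ref{hyp}(a) this branch meets $D_i$. So $D_i$ is full. Let $T$ be given by the largeness of $\cA$. If $N$ is thick in $\bV_0$ with witness $E$, take $i$ with $E_0\setminus i\subseteq E$. Then $D_i$ covers no level of $N$, but it covers a level of $T$. So $N\nsubseteq T$.
\smallskip

Now $T\in\bV_1$. Choose a $\bbP$-name $\dot T\in\bV_0$ for it, and $r^*\in G$ forcing that $\dot T$ is as in Stage 1. All parameters of this statement are in $\bV_0$. In $\bV_0$, form the system $\langle r_h,N_h:h\in H\rangle$ of $(\bbP,r^*,\dot T)$. (The $r_h$ need not belong to $G$.)
\smallskip

\noindent\underline{Stage 2}: There is $g\in{}^\kappa\kappa$ such that, for a dense set of $q\in\bbQ$, the set $T_q[g(\vare)]$ is disjoint from $N^\vare$ for all large enough $\vare<\kappa$.

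As $r_h\Vdash N_h\subseteq\dot T$, the set $N_h$ is not thick in $\bV_0$. By \ref{thick} it includes no $T_q$. Hence $\bbQ$ forces that some initial segment of $\dot x$ is outside $N_h$. Since $|H_\vare|<\kappa$, there is a $\bbQ$-name $\dot w$ for a member of ${}^\kappa\kappa$ such that $\Vdash\dot x\rest\dot w(\vare)\notin N^\vare$ for all $\vare$. Take a maximal antichain of conditions each of which bounds $\dot w$ by a ground model function. It has size $\le\kappa$, so some $g$ eventually dominates all these functions. As $N^\vare$ is closed under initial segments, every $q$ above a member of the antichain is as required.
\smallskip

\noindent\underline{Stage 3}: Apply \ref{avoid} to $\langle N_h:h\in H\rangle$ and $g$ to get $E$. Then
\[D=\{t_\delta:\delta\in E\text{ is good}\}\]
is full. Indeed, let $q$ be as in Stage 2 and let $y$ be a branch of $T_q$ of length $\kappa$. Every large enough $\delta\in S\cap E$ which is closed under $g$ and satisfies $t_\delta\triangleleft y$ is good, and there are such $\delta$ by \ref{hyp}(a). So $T_q$ meets $D$.

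As $\cB$ is large, $D$ covers some non-empty $b\in\cB$ with $b\subseteq{}^\gamma2$. Take $h$ as in \ref{avoid} for $\beta=\gamma+1$; note that $h\in\cH(\kappa)\subseteq\bV_0$. By $(\boxplus)$, $r_h$ forces that $\dot T$ contains no member of $D$ of length $\le\gamma$, and hence no member of $b$. Extend $r_h$ to force $\dot T[\gamma]=a$ for some $a$. Then $a\in\cA$ is non-empty and disjoint from $b$.
\end{proof}

\begin{conclusion}\label{main2}
If \ref{hyp} and $\circledast_\kappa$ hold, then there is no $\kappa$-random-like forcing.
\end{conclusion}

\begin{proof}
Suppose $\bbQ,\dot x$ are as above. Put $y_q=\langle T_q[\gamma]:\gamma<\kappa\rangle$ and $X=\{y_q:q\in\bbQ\}$. Let $(u,v)\in R$ iff for some $\gamma$, the sets $u(\gamma),v(\gamma)$ are disjoint subsets of ${}^\gamma2$. For $\cA\subseteq\Seq$ let
\[\cA^\flat=\{u(\gamma):u\in\cA,\ \gamma<\lh(u),\ u(\gamma)\subseteq{}^\gamma2\},\]
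and let $\cK$ consist of those $\cA$ for which $\cA^\flat$ is not large. Clause (a) of $\circledast_\kappa$ holds by \ref{cc}.

For clause (b), let $\cA_j\in\cK$ for $j<\kappa$, and let $\langle D^j_i:i<\kappa\rangle$ witness that $\cA_j^\flat$ is not large. Consider the name for the function sending $(i,j)$ to the length of the shortest initial segment of $\dot x$ in $D^j_i$. Some $q$ bounds it by a ground model function. Then every $D^j_i$ covers a level of $T_q$, and so $y_q\notin\lim(\cA_j)$ for all $j$.

By $\circledast_\kappa$ there are $q_\beta$, $\beta<\kappa^+$, any two of whose trees are disjoint at some level. These conditions are pairwise incompatible, contradicting the $\kappa^+$-c.c.
\end{proof}

\section{Forcing the principle}

In this section $\lambda>\kappa$ is weakly compact and diamond holds on $S^{\lambda^+}_\lambda$. Fix a bijection $e:\lambda^+\to\cH(\lambda^+)$ and a sequence $\langle Z_\xi:\xi\in S^{\lambda^+}_\lambda\rangle$ such that, for each $Z\subseteq\cH(\lambda^+)$, we have $Z_\xi=Z\cap e[\xi]$ for stationarily many $\xi$.

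Our forcings will not change $\cH(\kappa)$. We code members of ${}^\kappa\cH(\kappa)$, graph codes, subsets of $\Seq$, and pairs and $\kappa$-sequences of such objects as subsets of $\cH(\kappa)$. A \emph{nice name} for such a subset consists of one antichain for each element of $\cH(\kappa)$.

\subsection{The iteration}

\begin{definition}
A pair $(R,\langle y_\beta:\beta<\lambda\rangle)$ is \emph{mixing} if $R$ is a graph code, $y_\beta\in{}^\kappa\cH(\kappa)$, and for all unbounded $Y,Y'\subseteq\lambda$ there are $\beta\in Y$ and $\beta'\in Y'$ such that $y_\beta,y_{\beta'}$ are $R$-adjacent.
\end{definition}

Every pair with $R=\Seq\times\Seq$ is mixing.

\begin{definition}\label{iter}
An \emph{atom} is a tuple $(0,\beta,i,\nu)$ or $(\zeta,\beta,i)$, where $0<\zeta<\lambda^+$, $\beta<\lambda$, $i<\kappa$ and $\nu<\beta$. Its first entry is its \emph{coordinate} and $\beta$ is its \emph{point}. For a set $p$ of atoms, $p\rest\zeta$ is the set of those with coordinate $<\zeta$.

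By induction on $\xi\in[1,\lambda^+]$ we define $\bbP_\xi$ and, when $\xi<\lambda^+$, names $\dot R^\xi$ and $\langle\dot y^\xi_\beta:\beta<\lambda\rangle$.
\begin{enumerate}
\item[(A)] $p\in\bbP_\xi$ iff $p$ is a set of $<\kappa$ atoms with coordinates $<\xi$ such that:
\begin{enumerate}
\item[(a)] the atoms of coordinate $0$ form a function $(\beta,i)\mapsto\nu$;
\item[(b)] for $0<\zeta<\xi$ we have $p\rest\zeta\in\bbP_\zeta$, and the atoms of coordinate $\zeta$ form a function $p(\zeta):\beta\mapsto i$;
\item[(c)] if $\beta\ne\beta'$ and $p(\zeta)(\beta)=p(\zeta)(\beta')$, then $p\rest\zeta$ forces that $\dot y^\zeta_\beta,\dot y^\zeta_{\beta'}$ are $\dot R^\zeta$-adjacent.
\end{enumerate}
\item[(B)] $p\le q$ iff $p\subseteq q$.
\item[(C)] $(\dot R^\xi,\langle\dot y^\xi_\beta:\beta<\lambda\rangle)$ is a $\bbP_\xi$-name for a mixing pair, with $\dot R^\xi$ nice. If $\cf(\xi)=\lambda$ and $Z_\xi$ is a $\bbP_\xi$-name, it is forced that: if there is a mixing pair $(R,\bar y)$ with $(y_\beta,R)\in Z_\xi$ for all $\beta$, then the chosen pair is one of these.
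\end{enumerate}
Let $\bbP=\bbP_{\lambda^+}$.
\end{definition}

\begin{observation}\label{basic}
Let $1\le\zeta<\xi\le\lambda^+$.

\noindent 1) The union of an increasing sequence of length $<\kappa$ in $\bbP_\xi$ (or $\bbP_\zeta$) is a condition.

\noindent 2) If $p\in\bbP_\xi$ and $p\rest\zeta\le r\in\bbP_\zeta$, then $r\cup p\in\bbP_\xi$. So $\bbP_\zeta$ is a complete subforcing of $\bbP_\xi$.

\noindent 3) For generic $G_\zeta\subseteq\bbP_\zeta$, the quotient $\{p\in\bbP_\xi:p\rest\zeta\in G_\zeta\}$ is $({<}\kappa)$-complete in $\bV[G_\zeta]$.

\noindent 4) $\bbP_1$ collapses all ordinals below $\lambda$ to size $\le\kappa$. Each coordinate $\zeta>0$ adds a total function from $\lambda$ to $\kappa$.
\end{observation}

\begin{proof}
Parts (1) and (2) follow by induction on $\xi$. For (3), an increasing sequence of length $<\kappa$ in the quotient lies in $\bV$ by (1). Its union $p$ is a condition. By (1) and genericity, $G_\zeta$ contains an upper bound of the restrictions to $\zeta$ of its terms, so $p\rest\zeta\in G_\zeta$. Part (4) is a density argument: a new point can always be given an unused value $i$.
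\end{proof}

\subsection{The chain condition}
The scheme of this subsection is that of \cite{LS}. Mixing takes the place of the absence of cofinal branches.

Let $\cF$ be as in \ref{facts}(2). ``Almost all'' and ``positive'' refer to $\cF$. Given $\xi\in[1,\lambda^+)$, choose an increasing continuous chain $\langle M_\alpha:\alpha<\lambda\rangle$ of elementary submodels of a large $(\cH(\chi),\in)$, each of size $<\lambda$. We require that $\kappa$, $\lambda$, $\xi$ and the iteration belong to $M_0$, and that $\alpha\subseteq M_\alpha$ and $\cP(M_\alpha)\subseteq M_{\alpha+1}$. We consider only inaccessible $\alpha>\kappa$ with $M_\alpha\cap\lambda=\alpha=|M_\alpha|$; these are almost all $\alpha$. For them:
\begin{itemize}
\item every subset of $M_\alpha$ of size $<\alpha$ belongs to $M_\alpha$;
\item every set of size $<\lambda$ which belongs to $M_\alpha$ is included in $M_\alpha$;
\item an atom is in $M_\alpha$ iff its coordinate is in $M_\alpha$ and its point is $<\alpha$.
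\end{itemize}
By normality and $\lambda$-completeness we have:
\begin{enumerate}
\item[$(\odot)$] if $x_\alpha\in M_\alpha$ for all $\alpha$ in a positive set, then $x_\alpha$ is constant on a positive subset.
\end{enumerate}

Put $p|\alpha=p\cap M_\alpha$; this need not be a condition. Put $\bbP_\xi|\alpha=\bbP_\xi\cap M_\alpha$. By elementarity, compatibility in $\bbP_\xi|\alpha$ agrees with compatibility in $\bbP_\xi$. Call $s\in\bbP_\xi|\alpha$ a \emph{residue} of $p\in\bbP_\xi$ if every extension of $s$ in $\bbP_\xi|\alpha$ is compatible with $p$. Consider the statements:
\begin{enumerate}
\item[$(A)_\xi$] If $p_\alpha,q_\alpha\in\bbP_\xi$ and $p_\alpha|\alpha=q_\alpha|\alpha$ for all $\alpha$ in a positive set, then $p_\alpha,q_{\alpha'}$ are compatible for some $\alpha<\alpha'$ in that set.
\item[$(B)_\xi$] $\bbP_\xi$ is $\lambda$-c.c. For almost all $\alpha$, the forcing $\bbP_\xi|\alpha$ is an $\alpha$-c.c.\ complete subforcing of $\bbP_\xi$, and any $p,q\in\bbP_\xi$ with $p|\alpha=q|\alpha$ have a common residue.
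\end{enumerate}
These do not depend on the chain chosen. Indeed, for a club of $\alpha$, the $\alpha$-th models of two chains contain the same atoms of coordinate $<\xi$.

\begin{claim}\label{AB}
$(A)_\xi$ implies $(B)_\xi$.
\end{claim}

\begin{proof}
Taking $p_\alpha=q_\alpha$ gives the $\lambda$-c.c. Identify the atoms of coordinate $<\xi$ with the ordinals below $\lambda$ by a bijection in $M_0$. The $\lambda$-c.c.\ becomes a $\Pi^1_1$ statement about $(V_\lambda,\in,\bbP_\xi)$, so $\bbP_\xi|\alpha$ is $\alpha$-c.c.\ for almost all $\alpha$. For such $\alpha$, each maximal antichain of $\bbP_\xi|\alpha$ belongs to $M_\alpha$, and by elementarity it is maximal in $\bbP_\xi$.

Suppose that for a positive set of such $\alpha$ there are $p_\alpha,q_\alpha$ with $p_\alpha|\alpha=q_\alpha|\alpha$ and no common residue. Then $\bbP_\xi|\alpha$ has a maximal antichain $I^0_\alpha\cup I^1_\alpha$ such that the members of $I^0_\alpha$ are incompatible with $p_\alpha$ and those of $I^1_\alpha$ are incompatible with $q_\alpha$. By $(\odot)$ we may assume that $(I^0_\alpha,I^1_\alpha)$ is constantly $(I^0,I^1)$. By $(A)_\xi$, some $p_\alpha,q_{\alpha'}$ have a common extension. It is incompatible with all members of the maximal antichain $I^0\cup I^1$, a contradiction.
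\end{proof}

\begin{claim}\label{sep}
Assume $(B)_\zeta$ for $1\le\zeta<\xi$. For almost all $\alpha$ the following holds. If $p,q\in\bbP_\xi$ and $p|\alpha=q|\alpha$, then there are $p'\ge p$ and $q'\ge q$ with $p'|\alpha=q'|\alpha$ such that:
\begin{enumerate}
\item[$(\otimes)$] whenever $0<\zeta\in M_\alpha\cap\xi$, $\beta\in\dom(p'(\zeta))\setminus\alpha$ and $\beta'\in\dom(q'(\zeta))\setminus\alpha$, there are $u,v\in\Seq$ with
\[p'\rest\zeta\Vdash\text{``}u\triangleleft\dot y^\zeta_\beta\text{ and }(u,v)\in\dot R^\zeta\text{''},\qquad q'\rest\zeta\Vdash v\triangleleft\dot y^\zeta_{\beta'}.\]
\end{enumerate}
\end{claim}

\begin{proof}
By normality, for almost all $\alpha$ the conclusions of $(B)_\zeta$ hold at $\alpha$ for every non-zero $\zeta\in M_\alpha\cap\xi$, with $\bbP_\zeta|\alpha=\bbP_\zeta\cap M_\alpha$. Fix such an $\alpha$.

It suffices to obtain the conclusion of $(\otimes)$ for one triple $(\zeta,\beta,\beta')$, while keeping $p'|\alpha=q'|\alpha$. For then we treat in succession the $<\kappa$ triples arising from $p,q$, taking unions at limits. We repeat this $\omega$ times to treat the triples that appear on the way. So fix the triple, and omit the superscript $\zeta$.
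\smallskip

\noindent\underline{Step 1}: There are $p_1\ge p\rest\zeta$ and $q_1\ge q\rest\zeta$ in $\bbP_\zeta$, a common residue $s_1$ of them, and $u,v$ such that $p_1\Vdash u\triangleleft\dot y_\beta$, $q_1\Vdash v\triangleleft\dot y_{\beta'}$ and $s_1\Vdash(u,v)\in\dot R$.

By $(B)_\zeta$, the conditions $p\rest\zeta,q\rest\zeta$ have a common residue. Let $K\subseteq\bbP_\zeta|\alpha$ be generic and contain it. Then both conditions lie in the quotient $\bbP_\zeta/K$. In $\bV[K]$ define
\begin{align*}
\cA&=\{u:\text{some }r\ge p\rest\zeta\text{ from }\bbP_\zeta/K\text{ forces }u\triangleleft\dot y_\beta\},\\
\cB&=\{v:\text{some }r\ge q\rest\zeta\text{ from }\bbP_\zeta/K\text{ forces }v\triangleleft\dot y_{\beta'}\},
\end{align*}
where ``forces'' refers to $\bbP_\zeta$ in $\bV$. By the $\alpha$-c.c., $\cA$ has a nice $\bbP_\zeta|\alpha$-name $\dot\cA$ of size $<\alpha$, so $\dot\cA\in M_\alpha$. Hence $M_\alpha$ contains a $\bbP_\zeta$-name $\dot Y$ for $\{\gamma<\lambda:\dot y_\gamma\in\lim(\dot\cA)\}$. It also contains a maximal antichain $I$ of $\bbP_\zeta$, each member of which either forces that $\dot Y$ is unbounded or forces a specific bound on $\dot Y$. By the $\lambda$-c.c., $I\subseteq M_\alpha$, and the bounds can be taken below $\alpha$. Let $d\in I\cap K$. There is a $\bbP_\zeta$-generic filter including $K$ and containing $p\rest\zeta$, and for this filter $\beta\in Y$. As $\beta\ge\alpha$, the condition $d$ must force that $\dot Y$ is unbounded.

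Thus $Y$ is unbounded for \emph{every} $\bbP_\zeta$-generic filter including $K$. The same holds for the set $Y'$ defined from $\cB$. Take one such filter. By mixing, there is $(u,v)\in R$ with $u\in\cA$ and $v\in\cB$. The nice name $\dot R$ belongs to $M_\alpha$, so its antichains are included in $M_\alpha$. Hence some member of $K$ forces $(u,v)\in\dot R$. Let $p_1,q_1\in\bbP_\zeta/K$ witness $u\in\cA$ and $v\in\cB$. Choose $s_1\in K$ above that member and forcing that $p_1,q_1$ are in the quotient. This finishes Step 1, whose statement is about objects of $\bV$.
\smallskip

\noindent\underline{Step 2}: If $s$ is a residue of $r\in\bbP_\zeta$, then there are $r^+\ge r$ and a residue $s^+$ of $r^+$ such that $s\subseteq r^+|\alpha\subseteq s^+$.

Let $r^+$ extend $r$ and $s$. As $\bbP_\zeta|\alpha$ is a complete subforcing, $r^+$ has a residue $s_0$. The set $s_0\cup(r^+|\alpha)$ belongs to $M_\alpha$ and is included in a condition, since $s_0,r^+$ are compatible. By elementarity it is included in some $s^+\in\bbP_\zeta|\alpha$. Being above $s_0$, this $s^+$ is a residue of $r^+$.
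\smallskip

\noindent\underline{Step 3}: Apply Step 2 alternately to the two sides, recalling that extensions of residues are residues. We get increasing sequences $\langle p_n\rangle$ and $\langle q_n\rangle$, and common residues $s_n$ of $p_n,q_n$, with
\[s_n\subseteq p_{n+1}|\alpha\subseteq q_{n+1}|\alpha\subseteq s_{n+1}.\]
The unions $p_\omega,q_\omega$ satisfy $p_\omega|\alpha=q_\omega|\alpha\supseteq s_1$. By \ref{basic}(2), $p'=p_\omega\cup p$ and $q'=q_\omega\cup q$ are conditions, and they are as required.
\end{proof}

\begin{claim}\label{cc2}
$(A)_\xi$ and $(B)_\xi$ hold for all $\xi\in[1,\lambda^+)$, and $\bbP$ is $\lambda$-c.c.
\end{claim}

\begin{proof}
We prove $(A)_\xi$ by induction on $\xi$. By \ref{AB} and \ref{sep} we may assume that each given pair $p_\alpha,q_\alpha$ satisfies $(\otimes)$. List as $\langle(\zeta^\alpha_j,\beta^\alpha_j):j<j_\alpha\rangle$ the pairs $(\zeta,\beta)$ with $0<\zeta\in M_\alpha$ and $\beta\in\dom(p_\alpha(\zeta))\setminus\alpha$. List the corresponding pairs for $q_\alpha$ as $\langle(\eta^\alpha_k,\gamma^\alpha_k):k<k_\alpha\rangle$. Here $j_\alpha,k_\alpha<\kappa$. When $\zeta^\alpha_j=\eta^\alpha_k$, let $(u^\alpha_{jk},v^\alpha_{jk})$ be given by $(\otimes)$. The objects
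\[p_\alpha|\alpha,\qquad\langle\zeta^\alpha_j\rangle_j,\qquad\langle\eta^\alpha_k\rangle_k,\qquad\langle(u^\alpha_{jk},v^\alpha_{jk})\rangle_{j,k}\]
belong to $M_\alpha$. By $(\odot)$ they are constant on a positive set. Choose $\alpha<\alpha'$ in this set with $p_\alpha\subseteq M_{\alpha'}$, and let $s=p_\alpha|\alpha=q_{\alpha'}|\alpha'$.

We check by induction on the coordinate $\zeta$ that $r=p_\alpha\cup q_{\alpha'}$ satisfies \ref{iter}(A). If one of $p_\alpha,q_{\alpha'}$ has no atom of coordinate $\zeta$ outside $s$, then $r$ agrees at $\zeta$ with the other one, and the demands hold.

Otherwise $\zeta\in M_{\alpha'}$, and the atoms of $q_{\alpha'}\setminus s$ at $\zeta$ have points $\ge\alpha'$. So $\zeta=0$ or $\zeta=\eta^{\alpha'}_k=\eta^\alpha_k$ for some $k$. In both cases $\zeta\in M_\alpha$. Thus at $\zeta$ the points of $s$, of $p_\alpha\setminus s$ and of $q_{\alpha'}\setminus s$ lie in $[0,\alpha)$, $[\alpha,\alpha')$ and $[\alpha',\lambda)$ respectively. So $r$ gives a function at $\zeta$. For $\zeta>0$, the only new instances of \ref{iter}(A)(c) concern points $\beta^\alpha_j$ and $\gamma^{\alpha'}_k$ with $\zeta^\alpha_j=\eta^{\alpha'}_k=\zeta$. With $(u,v)$ the constant value of $(u_{jk},v_{jk})$, the condition $r\rest\zeta$ forces
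\[u\triangleleft\dot y^\zeta_{\beta^\alpha_j},\qquad v\triangleleft\dot y^\zeta_{\gamma^{\alpha'}_k},\qquad(u,v)\in\dot R^\zeta.\]
So $r$ is a common extension, and $(A)_\xi$ holds.

Finally, any $\lambda$ members of $\bbP$ lie in one $\bbP_\xi$ with $\xi<\lambda^+$.
\end{proof}

\subsection{The final model}

\begin{claim}\label{final}
$\bbP$ forces $\lambda=\kappa^+$, $2^\kappa=\kappa^{++}$, $\circledast_\kappa$ and clause \ref{hyp}(b).
\end{claim}

\begin{proof}
Let $G\subseteq\bbP$ be generic and $\bV^\xi=\bV[G\cap\bbP_\xi]$. By \ref{basic} and \ref{cc2}, $\lambda=\kappa^+$ in all these models. For $1\le\xi<\lambda^+$ there are only $\lambda$ nice $\bbP_\xi$-names, so $2^\kappa=\lambda$ in $\bV^\xi$. If $\cf(\xi)\ge\lambda$, each nice $\bbP_\xi$-name is a $\bbP_\eta$-name for some $\eta<\xi$. In particular $2^\kappa\le\lambda^+$ in $\bV[G]$.

Let $R,X,\cK\in\bV[G]$ satisfy the assumptions of $\circledast_\kappa$, and fix names for them. Let $Z\subseteq\cH(\lambda^+)$ be the set of pairs $(\tau,p)$ such that $\tau$ is a nice name and $p\Vdash\tau\in\dot X\times\{\dot R\}$. By closing off, and using the chain condition, we find a club of $\lambda^+$ in $\bV$ whose members $\xi$ of cofinality $\lambda$ satisfy:
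\begin{enumerate}
\item[(i)] $Z\cap e[\xi]$ consists of the $(\tau,p)\in Z$ with $\tau$ a $\bbP_\xi$-name and $p\in\bbP_\xi$;
\item[(ii)] for each nice $\bbP_\xi$-name $\tau$, some maximal antichain of $\bbP$ included in $\bbP_\xi$ decides ``$\tau\in\dot X\times\{\dot R\}$'' and ``$\tau\in\dot\cK$'';
\item[(iii)] $R\in\bV^\xi$, and for every sequence of $\le\kappa$ members of $\cK$ that lies in $\bV^\xi$, some $y\in X\cap\bV^\xi$ is outside $\lim(\cA)$ for all its terms $\cA$.
\end{enumerate}
Choose such a $\xi$ with $Z_\xi=Z\cap e[\xi]$. Then $\cK\cap\bV^\xi$ and $X\cap\bV^\xi$ belong to $\bV^\xi$, and $Z_\xi$ names $(X\cap\bV^\xi)\times\{R\}$.

In $\bV^\xi$, list $\cK\cap\bV^\xi$ in length $\le\lambda$. For $\beta<\lambda$ choose $y_\beta\in X\cap\bV^\xi$ outside $\lim(\cA)$ for each $\cA$ of index $\le\beta$. For an unbounded $Y\subseteq\lambda$ in $\bV^\xi$, let $\cA_Y$ be the set of proper initial segments of the $y_\beta$ with $\beta\in Y$. Then $y_\beta\in\lim(\cA_Y)$ for unboundedly many $\beta$, so $\cA_Y\notin\cK$. By assumption (a), any two sets $\cA_Y,\cA_{Y'}$ are $R$-joined. So $(R,\bar y)$ is mixing in $\bV^\xi$.

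By \ref{iter}(C), the pair used at coordinate $\xi$ therefore consists of $R$ and a sequence from $X$. The generic function from $\lambda$ to $\kappa$ at $\xi$ is constant on a set of size $\lambda$. The terms of the sequence indexed by this set are pairwise $R$-adjacent. This proves $\circledast_\kappa$.

By \ref{b}, $\gb_\kappa>\kappa^+$ in $\bV[G]$, whence $2^\kappa=\kappa^{++}$. Every $A\subseteq\cH(\kappa)$ lies in some $\bV^\xi$ with $\xi<\lambda^+$. By \ref{basic}(3), the models $\bV^\xi\subseteq\bV[G]$ witness \ref{hyp}(b) for $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $S$ consists of limit ordinals. As $\bbP$ is $({<}\kappa)$-complete, $\kappa$ stays inaccessible and $S$ stays non-reflecting. A diamond sequence $\langle t_\delta:\delta\in S\rangle$ also remains one. [Why? Given names $\dot y$ and $\dot C$ for a member of ${}^\kappa2$ and a club, build an increasing sequence $\langle r_\delta:\delta<\kappa\rangle$ deciding longer and longer parts of them. Let $y$ be the value obtained for $\dot y$. For a club of $\delta$, the condition $r_\delta$ forces $\delta\in\dot C$ and $y\rest\delta\triangleleft\dot y$. Choose such a $\delta\in S$ with $t_\delta\triangleleft y$.] Now apply \ref{final} and \ref{main2}.
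\end{proof}

\section{The whole range of cardinals}

\subsection{Accessible cardinals}
The next observation is Silver's classical splitting argument, and may well be known.

\begin{observation}\label{acc}
If $\kappa$ is regular, uncountable and not strong limit, then there is no weakly $\kappa$-random-like forcing.
\end{observation}

\begin{proof}
Suppose $\bbQ$ is one, and let $\dot x$ name a new member of ${}^\kappa2$. By the $\kappa^+$-c.c., each $\dot x\rest\gamma$ has at most $\kappa$ possible values. Number them by ordinals below $\kappa$. Bounding the number of $\dot x\rest\gamma$ as a function of $\gamma$, we get $q$ such that all levels of $T_q$ have size $<\kappa$.

Let $\mu<\kappa$ be least with $2^\mu\ge\kappa$, so that $2^{<\mu}<\kappa$. Using a winning strategy in $\Game_{\mu+1}(q,\bbQ)$, build a tree of plays indexed by ${}^{\mu\ge}2$. At each node of length $<\mu$, INC has two moves, which force incomparable initial segments of $\dot x$. The lengths of all these segments are below some $\gamma<\kappa$. The last moves of COM then show that $|T_q[\gamma]|\ge2^\mu\ge\kappa$, a contradiction.
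\end{proof}

\subsection{Weakening the completeness}
The following adapts an argument of Ishiu and Yoshinobu \cite{IY} for successor cardinals.

\begin{claim}\label{sq}
Suppose $\kappa$ is inaccessible but not Mahlo, and there is a square sequence as in \ref{facts}(1) on the singular limit ordinals below $\kappa$. Then every $({<}\kappa)$-strategically complete forcing is $\kappa$-strategically complete.
\end{claim}

\begin{proof}
Let $\langle k_i:i<\kappa\rangle$ list increasingly a club of singular cardinals. We first find, for limit $i<\kappa$, clubs $D_i$ of $i$ such that:
\begin{enumerate}
\item[$(\alpha)$] $\otp(D_i)\le k_{\min(D_i)}$;
\item[$(\beta)$] if $j<i$ is a limit point of $D_i$, then $D_j=D_i\cap j$.
\end{enumerate}
Let $D'_i=\{j<i:k_j\in C_{k_i}\}$. If $D'_i$ is bounded in $i$, then $\cf(i)=\omega$, and we let $D_i$ be cofinal of type $\omega$. Otherwise cut $D'_i$ into consecutive segments: a segment starting at $j$ consists of the next $k_j$ elements, or of all that remain. There is a last segment. For otherwise the starting points are cofinal in $i$, while any segment starting at $j$ with $k_j>\otp(C_{k_i})$ is the last. Let $D_i$ be the last segment. Clause $(\alpha)$ is clear. In $(\beta)$ we have $D'_j=D'_i\cap j$, and the cutting of $D'_j$ is the restriction of that of $D'_i$.

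Let $\cC$ be the family of all sets $D_{i'}\cap(i+1)$ with $i\in D_{i'}$. During a play of length $\kappa$, COM attaches to each $c\in\cC$ a position in a side game of length $k_{\min(c)}+1$, played according to a winning strategy. This position contains one move of COM for each $j\in c$, made during round $j$ of the main play. It extends the positions attached to the shorter initial segments of $c$ in $\cC$. All moves, main and side, will lie on one increasing sequence.

In round $i$, COM starts with an upper bound of everything played so far. This is immediate unless $i$ is a limit. For limit $i$, she takes the answer of the side strategy to the union of the positions attached to the initial segments of $D_i$. The answer exists by $(\alpha)$, and it is an upper bound because $D_i$ is cofinal in $i$. This takes care of $D_i\cup\{i\}$, which by $(\beta)$ is the only possible member of $\cC$ with $i$ as both its maximum and a limit point.

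Next she runs through the remaining $c\in\cC$ with maximum $i$; there are fewer than $\kappa$. If $c=\{i\}$, she starts a side game from the current condition. Otherwise she enters the current condition as INC's move in the position attached to $c\cap i$. In both cases the side strategy's move becomes the current condition. To pass the limit stages of this list, she uses one more winning strategy, for a game longer than the list, treating the conditions just produced as moves of INC. The resulting condition is her move in round $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A weakly compact $\lambda$ is weakly compact in $\bL$, so assume $\bV=\bL$. Let $\kappa<\lambda$ be the least inaccessible. By \ref{facts}(1), Theorem \ref{A} applies. Its forcing preserves $\cH(\kappa)$ and the regularity of $\kappa$. So in the extension $\kappa$ is still the least inaccessible, and the square sequence below $\kappa$ is still one. By \ref{sq}, a weakly $\kappa$-random-like forcing would be $\kappa$-random-like, and there is none.
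\end{proof}

\begin{remark}
The same proof works for any non-Mahlo inaccessible of $\bL$ below $\lambda$. For Mahlo $\kappa$ the two notions in \ref{rl} must be kept apart. If $\diamondsuit_S$ holds for a non-reflecting stationary set $S$ of inaccessibles, Jensen's construction gives a $\kappa$-Suslin tree in which all branches are continued at limit levels outside $S$. Such a tree is weakly $\kappa$-random-like: in a game of length $\alpha<\kappa$, COM first moves above level $\alpha$.
\end{remark}

\begin{remark}\label{cs}
The assumptions of \cite{CS} are that $\kappa$ is inaccessible and that diamond holds on a stationary set $S_*$ of strong limit cardinals reflecting only at inaccessibles. They hold in the model of Theorem \ref{B}, so the conclusion stated there cannot follow from them. The difficulty can be seen without our results; we refer to the arXiv version of January 2023.

A condition there is given by a trunk $\eta$ and a nowhere stationary $S'\subseteq S_*$. It consists of the nodes comparable with $\eta$ that pass, at each $\delta\in S'$ above $\lh(\eta)$, a test depending only on $\delta$. Suppose $S_*$ is non-reflecting. Then $S'\cup(S_*\cap\beta)$ is nowhere stationary for every $\beta<\kappa$. So the condition can be strengthened to force that the generic passes all tests between $\lh(\eta)$ and $\beta$. If the generic fails unboundedly many tests, it follows that no condition bounds the function giving the next failed test.

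If instead some condition forces that only boundedly many tests are failed, then above a stronger condition $p$ the only conditions are the restrictions of $p$ to its nodes. This forcing has size $\kappa$ and has an antichain of size $\kappa$ above each condition, so it is not bounding either. Nothing in the present paper depends on \cite{CS}.
\end{remark}

\subsection{All cardinals at once}

\begin{proof}[Proof of Theorem \ref{C}]
We use the standard facts on Easton support iterations and lifting of embeddings; see \cite{Cu}. In $\bL$, for inaccessible $\kappa$, let $\lambda(\kappa)$ be the least weakly compact cardinal $\ge\kappa$. By induction, call an inaccessible $\kappa$ a \emph{stage} if $\lambda(\kappa')<\kappa$ for every stage $\kappa'<\kappa$. Every weakly compact limit of weakly compact cardinals is a stage.

Let $\bbR$ be the Easton support iteration which is non-trivial only at the stages $\kappa$ with $\lambda=\lambda(\kappa)>\kappa$. At such a stage we force successively with:
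\begin{itemize}
\item the forcing adding a non-reflecting stationary $S\subseteq\kappa$ by initial segments;
\item $\Add(\kappa,1)$, which adds $\diamondsuit_S$;
\item $\Add(\lambda^+,1)$, which adds diamond on $S^{\lambda^+}_\lambda$;
\item the forcing $\bbP$ of \S3.
\end{itemize}
This iterand is $\kappa$-strategically complete and smaller than the next stage. The initial part $\bbR_\kappa$ has size $\le\kappa$ and preserves the inaccessibility of $\kappa$. Also $\lambda$ is still weakly compact when $\bbP$ is applied, since the earlier forcing is small and $\Add(\lambda^+,1)$ adds no subsets of $\lambda$. The whole iteration preserves ZFC, and the part after a stage $\kappa$ adds no subsets of $\kappa$ or of $\cP(\kappa)$.

Let $\kappa$ be regular and uncountable in the final model. If it is not inaccessible, it is not weakly compact and \ref{acc} applies. If it is inaccessible, then it is a stage, because any other inaccessible of $\bL$ lies in an interval $(\kappa',\lambda(\kappa')]$ with $\kappa'$ a stage, and has become at most $(\kappa')^+$.
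\smallskip

\noindent\underline{Case 1}: $\kappa$ is not weakly compact in $\bL$. As in the proof of Theorem \ref{A}, both \ref{hyp} and $\circledast_\kappa$ hold just after stage $\kappa$. They persist, with the same inner models in \ref{hyp}(b). So $\kappa$ has a non-reflecting stationary subset and is not weakly compact. By \ref{main2}, there is no $\kappa$-random-like forcing.
\smallskip

\noindent\underline{Case 2}: $\kappa$ is weakly compact in $\bL$. Then $\bbR_\kappa\subseteq V_\kappa$ is $\kappa$-c.c., and stage $\kappa$ is trivial. Given a nice $\bbR_\kappa$-name for a subset of $\kappa$, take an elementary $j:M\to N$ with critical point $\kappa$, where $M,N$ are transitive models of a large fragment of ZFC, of size $\kappa$ and closed under ${<}\kappa$-sequences, and $M$ contains the name and $\bbR_\kappa$. Let $G_\kappa\subseteq\bbR_\kappa$ be the generic filter. In $N[G_\kappa]$, the quotient $j(\bbR_\kappa)/G_\kappa$ is $\kappa$-strategically complete. The model $N[G_\kappa]$ has size $\kappa$ and is closed under ${<}\kappa$-sequences in $\bL[G_\kappa]$. So in $\bL[G_\kappa]$ we can build a generic for the quotient over $N[G_\kappa]$ and lift $j$ to $M[G_\kappa]$. Thus $\kappa$ is weakly compact in $\bL[G_\kappa]$, and hence in the final model. By \cite[1.8--1.10]{Sh}, there is a $\kappa$-random-like forcing.
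\end{proof}

We leave two questions open.

\begin{question}
1) Is it consistent that, for an inaccessible $\kappa$, every $\kappa$-strategically complete $\kappa^+$-c.c.\ forcing adding a subset of $\kappa$ adds a $\kappa$-Cohen real? This concerns \cite[Question 1.1(1)]{Sh}; our argument gives only an unbounded function.

\noindent 2) Is the weakly compact cardinal in Theorem \ref{B} needed?
\end{question}

\end{document}
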